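\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cu}{\operatorname{curl}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\epsilon}

\begin{document}

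\title[Incompressible limit of non-isentropic ideal MHD]
{Incompressible limit of the non-isentropic ideal MHD equations:
a short proof and a necessary correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ideal MHD equations, non-isentropic flow, low Mach number,
general initial data}
\subjclass[2020]{76W05, 35B40}

\begin{abstract}
We revisit the incompressible limit of the non-isentropic ideal
magnetohydrodynamic equations with general data in $\R^d$ ($d=2,3$).
A theorem of Jiang, Ju and Li asserts that data bounded in $H^4$ give
solutions bounded in $H^4$ uniformly in the Mach number. We show that this
assertion is false. We prove that all the conclusions of their theorem hold
if the derivative of the initial entropy along the magnetic field is also
bounded in $H^4$. Under their original hypotheses, we prove the same
conclusions with the uniform bound and the convergence measured one
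derivative lower. The proofs are self-contained. The uniform bound comes
from one symmetric system for the highest derivatives, and the convergence
from the spectral theorem, without microlocal defect measures.
\end{abstract}

\maketitle

\section{Introduction}

We consider an ideal, compressible, electrically conducting fluid in $\R^d$
($d=2,3$) at small Mach number $\ep$. Let $S$ be its entropy, $\bu\in\R^d$
its velocity and $\bH\in\R^d$ the magnetic field. The pressure is written as
$p=\underline p\,e^{\ep q}$ with a constant $\underline p>0$. The density is
$\rho=R(S,p)$, where $R$ is smooth and positive on $\R\times(0,\infty)$ and
$\partial_pR>0$. The model case is the polytropic gas,
$R=p^{1/\gamma}e^{-S/\gamma}$. With
\[
D_t=\partial_t+\bu\cdot\nabla,\qquad D_{\bH}=\bH\cdot\nabla,
\]
the scaled magnetohydrodynamic (MHD) equations studied in \cite{JJL} are
\begin{align}
&aD_tq+\ep^{-1}\dv\bu=0,\label{eq-q}\\
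&rD_t\bu+\ep^{-1}\nabla q=\bF:=(\cu\bH)\times\bH,\label{eq-u}\\
&D_t\bH+\bH\dv\bu=D_{\bH}\bu,\qquad \dv\bH=0,\label{eq-H}\\
&D_tS=0.\label{eq-S}
\end{align}
Here $a=a(S,\ep q)=p\,\partial_pR/R$ and $r=r(S,\ep q)=R/p$ are smooth and
positive. We put $r_0(S)=r(S,0)$. The formal limit as $\ep\to0$ is the
inhomogeneous incompressible system
\begin{equation}\label{lim}
\begin{aligned}
&r_0(\bar S)(\partial_t\bv+\bv\cdot\nabla\bv)+\nabla\pi
   =(\cu\bar\bH)\times\bar\bH,\\
&\partial_t\bar\bH+\bv\cdot\nabla\bar\bH=\bar\bH\cdot\nabla\bv,\qquad
 \partial_t\bar S+\bv\cdot\nabla\bar S=0,\\
&\dv\bv=\dv\bar\bH=0.
\end{aligned}
\end{equation}
Our purpose is to justify this limit, for general data, by a short argument.

Let us recall the related work, starting with the case $\bH=0$. Schochet
\cite{S86} treated the non-isentropic Euler equations with well-prepared
data. General data in $\R^d$ were handled by M\'etivier and Schochet
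\cite{MS}. They obtained uniform bounds by estimating $\cu(r_0\bu)$ and the
powers of the acoustic operator applied to $(q,\bu)$. They then used
operator-valued microlocal defect measures to deduce the local decay of
sound waves from the absence of eigenvalues. Alazard \cite{A05,A06} carried
the method over to exterior domains and to the full Navier--Stokes
equations. For acoustic operators that do not depend on time, local decay has
also been derived from the RAGE theorem; see Feireisl \cite{F}.

For ideal MHD, the isentropic well-prepared case goes back to Klainerman and
Majda \cite{KM}. Jiang, Ju and Li \cite{JJL} adapted the scheme of \cite{MS}
to \eqref{eq-q}--\eqref{eq-S}. They cancelled the highest magnetic terms
between three families of energy estimates, at an even Sobolev index, and
quoted the decay theorem of \cite{MS}. A whole-space result based on
Strichartz estimates is given in \cite{MW}. Ju, Wang and Zhang \cite{JWZ}
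treated the half-space with a perfectly conducting wall, for data in $H^8$
and entropy in $H^9$, again using defect measures. They observed that their
vorticity estimate needs extra regularity of $\rho^{-1}\bH\cdot\nabla S$, and
that this regularity is propagated; see also \cite{WZ} for elastodynamics.

No such extra regularity is assumed in \cite[Theorem 1.1]{JJL}, and it turns
out that \emph{that theorem is false as stated}. We therefore prove three
results: its full conclusion under one more hypothesis, a version under its
original hypotheses, and a counterexample to the original statement.

Fix $\underline S\in\R$, write $W=(S-\underline S,q,\bu,\bH)$, and prescribe
\begin{equation}\label{data}
W|_{t=0}=W_0^\ep=(S_0^\ep-\underline S,q_0^\ep,\bu_0^\ep,\bH_0^\ep),
\qquad \dv\bH_0^\ep=0 .
\end{equation}

\begin{thm}\label{main}
Let $s\ge3$ be an integer, and assume that
\begin{align}
\|W_0^\ep\|_{H^s}&\le M_0,\label{h1}\\
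\|\bH_0^\ep\cdot\nabla S_0^\ep\|_{H^s}&\le M_0.\label{h2}
\end{align}
\textup{(i)} There are $T,N>0$ and $\ep_0\in(0,1)$, depending on the data
only through $M_0$, such that for $0<\ep\le\ep_0$ the problem
\eqref{eq-q}--\eqref{eq-S}, \eqref{data} has a unique solution
$W^\ep\in C([0,T],H^s)$, and
\begin{equation}\label{bound}
\sup_{0\le t\le T}\|W^\ep(t)\|_{H^s}\le N.
\end{equation}
\textup{(ii)} Assume also that
$(S_0^\ep-\underline S,\bu_0^\ep,\bH_0^\ep)\to
(S_0-\underline S,\bv_0,\bH_0)$ in $H^s$ and that, for some $N_0,\delta>0$,
\begin{equation}\label{decay}
|S_0^\ep(x)-\underline S|\le N_0|x|^{-1-\delta},\qquad
|\nabla S_0^\ep(x)|\le N_0|x|^{-2-\delta}.
\end{equation}
Then $W^\ep\to(\bar S-\underline S,0,\bv,\bar\bH)$ weakly-$*$ in
$L^\infty(0,T;H^s)$ and strongly in $L^2(0,T;H^{s'}_{\rm loc})$ for all
$s'<s$. The triple $(\bar S-\underline S,\bv,\bar\bH)$ is the unique solution
of \eqref{lim} in $C([0,T],H^s)$ with data $(S_0-\underline S,\bw_0,\bH_0)$,
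where $\bw_0\in H^s$ is determined by
\begin{equation}\label{w0}
\dv\bw_0=0,\qquad \cu(r_0(S_0)\bw_0)=\cu(r_0(S_0)\bv_0).
\end{equation}
One can take $\pi\in C([0,T]\times\R^d)$, and
$\nabla\pi\in C([0,T],H^{s-1})$.
\end{thm}

The statement in \cite{JJL} is the case $s=4$ with \eqref{h2} omitted. Under
those hypotheses we have the following two results.

\begin{thm}\label{orig}
Let $s=4$ and omit \eqref{h2}. Then Theorem \ref{main} remains true, except
that \eqref{bound} holds in $H^3$, and the convergence holds weakly-$*$ in
$L^\infty(0,T;H^3)$ and strongly in $L^2(0,T;H^{s'}_{\rm loc})$ for $s'<3$.
In particular, $W^\ep$ and its limit belong to $C([0,T],H^4)$ with $T$
independent of $\ep$, and $\nabla\pi\in C([0,T],H^3)$.
\end{thm}

\begin{thm}\label{counter}
Suppose that $\partial_SR(\underline S,\underline p)\ne0$, as is the case for
a polytropic gas. There are data \eqref{data} such that $\bu_0^\ep=0$, the
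functions $q_0^\ep,\bH_0^\ep\in H^4$ do not depend on $\ep$, the function
$S_0^\ep-\underline S$ is supported in the unit ball and tends to $0$ in
$H^4$, and yet
\[
\sup_{0\le t\le\sqrt\ep}\|W^\ep(t)\|_{H^4}\to\infty\qquad(\ep\to0).
\]
Thus, without \eqref{h2}, both the uniform $H^4$ bound and the weak
convergence in $L^\infty(0,T;H^4)$ fail for every $T>0$.
\end{thm}

We now outline the proofs and indicate what is borrowed. The $s$-th power of
the acoustic operator acts on $\dv\bu$, to leading order, as a multiple of an
operator with constant coefficients. We apply \emph{that same operator} to
$\cu(r_0\bu)$ and $\cu\bH$. The resulting unknowns solve one symmetric
hyperbolic system, whose $L^2$ estimate gives \eqref{bound}. No estimates of
intermediate order are needed, and the parity of $s$ plays no role. The
acoustic powers and $\cu(r_0\bu)$ come from \cite{MS}, the weight $(ar)^{-s}$
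appears for $s=4$ in \cite{JJL}, and the use of $\rho^{-1}\bH\cdot\nabla S$
is due to \cite{JWZ}.

For the convergence, we freeze the coefficients on time intervals of length
$K\ep$ and use the Wiener averaging argument that underlies the RAGE theorem
\cite{RS}. This replaces the decay theorem of \cite{MS}. As in \cite{MS}, the
decay is due to the absence of nonzero eigenvalues. That fact is classical,
and we include a short proof by the method of Kato \cite{K59}.

The counterexample is a resonance. A sound wave of period $O(\ep)$, acting on
an entropy ripple of wavelength $O(\ep)$, forces an Alfv\'en wave at its own
frequency. We are not aware of an earlier counterexample.

\begin{rem}
Condition \eqref{h2} follows from \eqref{h1}, with a larger $M_0$, if
$S_0^\ep-\underline S$ is bounded in $H^{s+1}$. It is void if the entropy is
constant along the field lines, and in particular for the Euler equations.
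We do not decide whether the strong convergence in Theorem \ref{orig} extends
to $3\le s'<4$.
\end{rem}

\begin{rem}
The missing hypothesis is needed in the estimate of $I_6$ in
\cite[Lemma 2.6]{JJL} (numbering of the arXiv version). There
$\partial^\alpha\cu\cu(r_0\bu)$, $|\alpha|=3$, is replaced by
$r_0\partial^\alpha\cu\cu\bu$, although the difference contains five
derivatives of $S$.
\end{rem}

\begin{rem}
In \cite{JJL} one has both $S_0^\ep\in H^4$ and \eqref{decay} with
$\underline S>0$. These are incompatible, so we subtract $\underline S$ and
allow it to be any real number. The choice $\underline S=0$ gives the $H^4$
hypothesis exactly as printed. We also distinguish the limit $\bv_0$ of
$\bu_0^\ep$ from $\bw_0$.
\end{rem}

\emph{Notation and standard facts.} After a translation in $S$ we take
$\underline S=0$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for
the inner product and norm of $L^2(\R^d)$, and $\|\cdot\|_k$ for the norm of
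$H^k$. When $d=2$, curls and cross products are computed in $\R^3$. Constants
$C_0$ depend on the data only through $M_0$, and $C(\cdot)$ denotes
increasing functions independent of $\ep$. Besides elementary functional
analysis and the spectral theorem, we use the following facts; see
\cite{Fr,K75,Ma}. In them $s\ge3$ is an integer.

\smallskip
(F1) For an integer $n\ge2$, the algebra $\R+H^n$ is stable under smooth
functions, and its elements are bounded multipliers of $H^k$ for
$0\le k\le n$. Hence
\[
\|[\partial^\alpha,b]f\|\le C\|\nabla b\|_{s-1}\|f\|_{|\alpha|-1},
\qquad 1\le|\alpha|\le s.
\]

(F2) Let $A_0,\dots,A_d$ be bounded, Lipschitz, symmetric matrices on
$[0,T]\times\R^d$, with $A_0$ uniformly positive. If
$Z,f\in L^\infty(0,T;L^2)$ and $A_0\partial_tZ+\sum_kA_k\partial_kZ=f$, then
$Z\in C([0,T],L^2)$ and
\[
\frac{\mathrm d}{\mathrm dt}\langle A_0Z,Z\rangle
=\Big\langle\Big(\partial_tA_0+\sum_k\partial_kA_k\Big)Z+2f,Z\Big\rangle .
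\]

(F3) With $\bF$ written as $D_{\bH}\bH-\sum_kH_k\nabla H_k$, the system
\eqref{eq-q}--\eqref{eq-S} is symmetric hyperbolic and preserves the
constraint $\dv\bH=0$. For fixed $\ep$ and data in $H^s$ it has a unique local
solution in $C_tH^s\cap C^1_tH^{s-1}$, which continues in this class as long
as its $W^{1,\infty}$ norm stays bounded. Also, if $\bu\in C([0,T],H^s)$, the
solution of $D_tf=0$ satisfies
$\|f(t)\|_s\le\|f(0)\|_s\exp(C\int_0^t\|\bu\|_s)$.

\smallskip
Section 2 contains the uniform estimates and the proof of Theorem
\ref{main}(i). In Section 3 we pass to the limit and prove Theorems
\ref{main}(ii) and \ref{orig}. The counterexample is constructed in
Section 4.

\section{Uniform estimates}

We drop the superscript $\ep$ in this section. Theorem \ref{main}(i) reduces
to the following a priori estimate.

\begin{thm}\label{apriori}
Let $0<\ep\le1$, and let $W\in C([0,T],H^s)$ be a solution whose data satisfy
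\eqref{h1} and \eqref{h2}. Put $\M=\sup_{[0,T]}\|W(t)\|_s$. If
$(T+\ep)\M\le1$, then
\begin{equation}\label{ap}
\M^2\le C_0+TC(\M).
\end{equation}
\end{thm}

Indeed, take $N^2=C_0+M_0^2+2$, and choose $T$ and $\ep_0$ with
$(T+\ep_0)N\le1$ and $TC(N)\le1$. By \eqref{ap}, $\|W(t)\|_s$ cannot reach
$N$ at a first time $t\le T$. Theorem \ref{main}(i) then follows from (F3).

For the rest of the section we assume the hypotheses of Theorem
\ref{apriori}. The symbol $O_k$ stands for any term bounded in
$L^\infty(0,T;H^k)$ by $C(\M)$. We begin with the coefficients.

\begin{lem}\label{coef}
On $[0,T]$ we have $\|(S,\ep q)\|_s\le C_0$. Moreover,
\[
D_t(S,\ep q)=O_{s-1},\qquad D_tr_0=0,\qquad D_{\bH}r_0=O_s .
\]
\end{lem}

\begin{proof}
By \eqref{eq-q} and \eqref{eq-S}, $D_t(S,\ep q)=(0,-a^{-1}\dv\bu)$ and
$D_t\rho=-\rho\dv\bu$. So \eqref{eq-H} gives
$D_t(\bH/\rho)=(\bH/\rho)\cdot\nabla\bu$, and
$\zeta=\rho^{-1}D_{\bH}S$ satisfies $D_t\zeta=0$. Since $T\M\le1$, (F3) and
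\eqref{h1}--\eqref{h2} give $\|(S,\zeta)\|_s\le C_0$. Finally,
$\|\ep q\|_s\le1$ and $D_{\bH}r_0=r_0'(S)\rho\zeta$.
\end{proof}

Consequently, every smooth positive function of $(S,\ep q)$, and its
reciprocal, is bounded in $\R+H^s$ by $C_0$, and has first derivatives in
$(t,x)$ bounded by $C(\M)$. Set
\[
U=\begin{pmatrix}q\\ \bu\end{pmatrix},\qquad
E=\begin{pmatrix}a&0\\0&r\mathbf I_d\end{pmatrix},\qquad
L=\begin{pmatrix}0&\dv\\ \nabla&0\end{pmatrix},\qquad \A=E^{-1}L,
\]
and number the components of $U$ from $0$ to $d$. Then
\eqref{eq-q}--\eqref{eq-u} read
\begin{equation}\label{eq-U}
D_tU+\ep^{-1}\A U=(0,\bF/r).
\end{equation}
Define operators $\D_i$ of order $s-1$, for $i$ in an index set $I$, by
\[
\begin{array}{lll}
I=\{0\},&\D_0=\Delta^{(s-1)/2},&\text{if $s$ is odd},\\[2pt]
I=\{1,\dots,d\},&\D_i=\partial_i\Delta^{(s-2)/2},&\text{if $s$ is even}.
\end{array}
\]
Then $(L^sU)_i=\D_i\dv\bu$ for $i\in I$, while the other components of
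$L^sU$ involve only $q$. Moving all coefficients in $\A^s$ to the left, we
get
\begin{equation}\label{power}
\A^s=\Lambda L^s+\mathcal R,\qquad
\|\mathcal RY\|_k\le C_0\|Y\|_{s-1+k}\quad(k=0,1).
\end{equation}
Here $\Lambda$ is diagonal and its entries are products of powers of $a$ and
$r$. For $i\in I$,
$\Lambda_{ii}=\vartheta:=a^{-\lceil s/2\rceil}r^{-\lfloor s/2\rfloor}$. The
bound on $\mathcal R$ follows from (F1), because each term of $\mathcal R$ is
a composition of $s-1$ derivatives with multipliers in $\R+H^{s-1}$, in which
a derivative acts first.

Our unknown is $Z=(V,(\Omega_i,J_i)_{i\in I})$, where
\[
V=\A^sU,\qquad \Omega_i=\D_i\cu(r_0\bu),\qquad J_i=\D_i\cu\bH .
\]

\begin{lem}\label{ell}
On $[0,T]$ we have $\|Z\|\le C_0\|W\|_s$ and
$\|W\|_s\le C_0(1+\|Z\|+\|W\|)$.
\end{lem}

\begin{proof}
By \eqref{power} and (F1),
\[
\|V-\Lambda L^sU\|+\|\Omega_i-r_0\D_i\cu\bu\|\le C_0\|W\|_{s-1}.
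\]
Since $\dv\bH=0$, Plancherel's theorem gives
\[
\|L^sU\|^2+\sum_{i\in I}\big(\|\D_i\cu\bu\|^2+\|J_i\|^2\big)
=\|(-\Delta)^{s/2}(q,\bu,\bH)\|^2 .
\]
The first bound follows. As $\|S\|_s\le C_0$, we also get
$\|W\|_s\le C_0(1+\|Z\|+\|W\|_{s-1})$. Interpolating $\|W\|_{s-1}$ between
$\|W\|$ and $\|W\|_s$ gives the second bound.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{system}
Let $\beta=(ar)^{-s}$ and $\kappa=r_0/r$, and let $e_0,\dots,e_d$ be the
standard basis of $\R^{1+d}$. Then, for $i\in I$,
\begin{align}
ED_tV+\frac1\ep LV
 &=\frac\beta\vartheta\sum_{l\in I}(\bH\cdot\cu J_l)\,e_l+O_0,\label{Z1}\\
\frac{\beta}{\kappa r_0}D_t\Omega_i
 &=\frac\beta{r_0}D_{\bH}J_i+O_0,\label{Z2}\\
\beta D_tJ_i
 &=\frac\beta{r_0}D_{\bH}\Omega_i
   +\frac\beta\vartheta\,\bH\times\nabla V_i+O_0.\label{Z3}
\end{align}
\end{lem}

\begin{proof}
Put $\bmm=r_0\bu$, $\omega=\cu\bmm$ and $\bj=\cu\bH$. Since $\dv\bH=0$,
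\begin{equation}\label{lorentz}
\dv\bF=\bH\cdot\cu\bj-|\bj|^2,\qquad
\cu\bF=D_{\bH}\bj-\bj\cdot\nabla\bH .
\end{equation}
By (F1), if $f=O_{s-1}$ and $b$ is bounded in $\R+H^s$ by $C(\M)$, then
\begin{equation}\label{comm}
\D_i(b\,\partial_kf)=b\,\partial_k\D_if+O_0.
\end{equation}

We first apply $\A^s$ to \eqref{eq-U}. It commutes with the singular term.
The operator $[D_t,\A]=(D_tE^{-1})L+E^{-1}[\bu\cdot\nabla,L]$ is of first
order, and its coefficients are $O_{s-1}$ by Lemma \ref{coef}. Like $\A$, it
therefore maps $H^{k+1}$ to $H^k$ for $0\le k\le s-1$. Hence
\[
[D_t,\A^s]U=\sum_{k=0}^{s-1}\A^k[D_t,\A]\A^{s-1-k}U=O_0 .
\]
Since $\bF/r=O_{s-1}$, it follows from \eqref{power}, \eqref{lorentz} and
\eqref{comm} that
\[
\A^s(0,\bF/r)=\vartheta\sum_{l\in I}\D_l\dv(\bF/r)\,e_l+O_0
=\frac\vartheta r\sum_{l\in I}(\bH\cdot\cu J_l)\,e_l+O_0 .
\]
As $E_{ll}\vartheta^2/r=\beta$ for $l\in I$, this proves \eqref{Z1}.

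Next, $g=(1-\kappa)/\ep$ is $q$ times a smooth function of $(S,\ep q)$, so
$g=O_s$. Multiplying \eqref{eq-u} by $\kappa$ gives
\begin{equation}\label{eq-m}
D_t\bmm+\ep^{-1}\nabla q=g\nabla q+\kappa\bF .
\end{equation}
The curl of this equation is $D_t\omega=\kappa D_{\bH}\bj+O_{s-1}$. Applying
$\D_i$, we obtain \eqref{Z2}.

Finally, $r_0D_{\bH}\bu=D_{\bH}\bmm-(D_{\bH}r_0)\bu=D_{\bH}\bmm+O_s$ by Lemma
\ref{coef}. This is the only step that relies on \eqref{h2}. The curl of
\eqref{eq-H} is therefore
\[
D_t\bj=r_0^{-1}D_{\bH}\omega+\bH\times\nabla\dv\bu+O_{s-1}.
\]
We apply $\D_i$ and insert $\D_i\dv\bu=V_i/\vartheta+O_1$, which follows from
\eqref{power}. This gives \eqref{Z3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
If $\be_k$ denotes the $k$-th coordinate vector in space, then
\[
\bH\cdot\cu J_i=\sum_k(\bH\times\be_k)\cdot\partial_kJ_i,\qquad
\bH\times\nabla V_i=\sum_k(\bH\times\be_k)\,\partial_kV_i .
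\]
Hence \eqref{Z1}--\eqref{Z3} is a symmetric system for $Z$, just as
\eqref{eq-q}--\eqref{eq-S} is for $W$. In both systems
$C_0^{-1}\le A_0\le C_0$, the singular term has constant coefficients, and
the other coefficients have first derivatives bounded by $C(\M)$. By (F2),
\[
\|Z(t)\|^2+\|W(t)\|^2\le C_0+TC(\M).
\]
Lemma \ref{ell} now gives \eqref{ap}.
\end{proof}

\section{Incompressible limit}

We turn to Theorem \ref{main}(ii), and may assume that $\delta\le1$. Let
$\PP$ be the orthogonal projection of $L^2$ onto divergence-free fields, and
let $\QQ=\mathrm{Id}-\PP$ be the projection onto curl-free fields. If a
function $b$ lies between two positive constants, then $\PP b\PP$ and
$\QQ b\QQ$ are positive definite on the ranges of $\PP$ and $\QQ$. Their
inverses on these ranges are locally Lipschitz functions of $b\in L^\infty$.

By \eqref{bound}, \eqref{eq-H}, \eqref{eq-S} and \eqref{eq-m}, the family
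$(S^\ep,\bH^\ep,\PP\bmm^\ep)$ is bounded in $H^s$, and its time derivative is
bounded in $H^{s-1}$. By the Arzel\`a--Ascoli theorem, every sequence
$\ep\to0$ has a subsequence along which
\begin{equation}\label{slow}
(S^\ep,\bH^\ep,\PP\bmm^\ep)\to(\bar S,\bar\bH,\bar\bmm)
\quad\text{in }C([0,T],H^{s'}_{\rm loc}),\quad s'<s,
\end{equation}
and weakly in $H^s$ for each $t$. The limit is Lipschitz in $t$ with values
in $H^{s-1}$. We work along this subsequence.

The flow of $\bu^\ep$ moves points by a bounded distance and is bi-Lipschitz,
uniformly in $\ep$ and $t\le T$. Hence \eqref{decay} gives
\begin{equation}\label{decay2}
|S^\ep(t,x)|+|\nabla S^\ep(t,x)|\le C(1+|x|)^{-1-\delta},
\end{equation}
and $\bar S$ obeys the same bound. By \eqref{slow} and \eqref{decay2},
$S^\ep\to\bar S$ uniformly on $[0,T]\times\R^d$. Therefore $E^\ep$ converges
uniformly to $\bar E=\operatorname{diag}(\bar a,\bar r\mathbf I_d)$, where
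$\bar a=a(\bar S,0)$ and $\bar r=r_0(\bar S)$. Define $\bv(t)\in L^2$ by
\begin{equation}\label{defv}
\dv\bv=0,\qquad \PP(\bar r\bv)=\bar\bmm .
\end{equation}
Then $\bv$ is Lipschitz in $t$ with values in $L^2$, and $\bv(0)$ is the
unique $L^2$ solution $\bw_0$ of \eqref{w0}.

\begin{prop}\label{strong}
We have $(q^\ep,\bu^\ep)\to(0,\bv)$ weakly-$*$ in $L^\infty(0,T;H^s)$ and
strongly in $L^2(0,T;H^{s'}_{\rm loc})$ for all $s'<s$.
\end{prop}

For fixed $t$, equip $L^2(\R^d;\mathbb C^{1+d})$ with the inner product
$(X,Y)_t=\langle\bar E(t)X,Y\rangle$. The operator $\A_t=\bar E(t)^{-1}L$,
with domain $\{Y\in L^2:LY\in L^2\}$, is skew-adjoint for this product. Its
kernel is $\{(0,\bz):\dv\bz=0\}$. We need one further property.

\begin{lem}\label{eigen}
The operator $\A_t$ has no nonzero eigenvalue.
\end{lem}

\begin{proof}
Let $\A_t(q,\bu)=i\lambda(q,\bu)$ with $\lambda\in\R\setminus\{0\}$. Then
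$\nabla q=i\lambda\bar r\bu$ and
\[
\Delta q+\lambda^2\bar a\bar r\,q=\nabla\log\bar r\cdot\nabla q,
\]
so $q\in H^2$. It suffices to show that $q=0$, and we may take $q$ real.

In polar coordinates $x=\varrho\theta$, regard $w=\varrho^{(d-1)/2}q$ as a
function of $\varrho$ with values in $L^2(\mathbb S^{d-1})$. In this proof,
$|\cdot|$ and $(\cdot,\cdot)$ denote the norm and inner product of that
space. Suppose that $w(\varrho_0)\neq0$ for some $\varrho_0>0$. Let $k>0$ be
given by $k^2=\lambda^2a(0,0)r(0,0)$. By \eqref{decay2}, for
$\varrho\ge\varrho_0$,
\begin{equation}\label{radial}
w''+\varrho^{-2}\Delta_\theta w+k^2w=f,\qquad
|f|\le C\varrho^{-1-\delta}
\big(|w'|+|w|+\varrho^{-1}|\nabla_\theta w|\big).
\end{equation}
The functions $\Gamma$ and $\Psi$ below are locally absolutely continuous,
since $q\in H^2$.

\emph{Step 1.} For $n\ge1$ put
$\mu=n(2-(\varrho_0/\varrho)^\delta)\in[n,2n]$,
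$\varphi=\int_{\varrho_0}^\varrho\mu(y)y^{-1}\dd y$ and $z=e^\varphi w$. Then
\[
z''-\frac{2\mu}\varrho z'
+\Big(k^2+\frac{\mu^2+\mu+\Delta_\theta}{\varrho^2}\Big)z
=\tilde f:=e^\varphi f+\frac{\mu'}\varrho z .
\]
Hence
$\Gamma=\varrho^2|z'|^2+(k^2\varrho^2+\mu^2+\mu)|z|^2-|\nabla_\theta z|^2$
satisfies
\[
\Gamma'=(4\mu+2)\varrho|z'|^2+\big(2k^2\varrho+(2\mu+1)\mu'\big)|z|^2
+2\varrho^2(\tilde f,z').
\]
Wherever $\Gamma\ge0$ we have
$|\nabla_\theta z|\le\varrho|z'|+(k\varrho+3n)|z|$, and so
\[
|\tilde f|\le C\varrho^{-1-\delta}\big(|z'|+|z|+n\varrho^{-1}|z|\big)
\]
with $C$ independent of $n$. Since
$\mu\mu'\ge\delta\varrho_0^\delta n^2\varrho^{-1-\delta}$, at such points
\[
2\varrho^2|\tilde f||z'|\le n\varrho|z'|^2+\frac{\varrho^3}n|\tilde f|^2
\le n\varrho|z'|^2
+\frac Cn\big(\varrho|z'|^2+\varrho|z|^2+\mu\mu'|z|^2\big).
\]
Thus, for large $n$, $\Gamma'\ge0$ wherever $\Gamma\ge0$. Also
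$\Gamma(\varrho_0)\ge n^2|w(\varrho_0)|^2-|\nabla_\theta w(\varrho_0)|^2>0$
for large $n$. Fix such an $n$. Then $\Gamma>0$ on $[\varrho_0,\infty)$.
Expanding $\varrho^{-2}e^{-2\varphi}\Gamma$ and using $2\mu^2+\mu\le10n^2$,
we find
\begin{equation}\label{psi}
\Psi+\frac\mu\varrho(|w|^2)'>0,\quad\text{where}\quad
\Psi=|w'|^2+\Big(k^2+\frac{10n^2}{\varrho^2}\Big)|w|^2
-\frac{|\nabla_\theta w|^2}{\varrho^2}.
\end{equation}

\emph{Step 2.} By \eqref{radial},
\[
(\varrho\Psi)'=|w'|^2+\Big(k^2-\frac{10n^2}{\varrho^2}\Big)|w|^2
+\frac{|\nabla_\theta w|^2}{\varrho^2}
+2\varrho(f,w')+\frac{20n^2}\varrho(w,w'),
\]
which is nonnegative for large $\varrho$. As $q\in H^1$, both $\Psi$ and
$|w|^2$ are integrable on $(\varrho_0,\infty)$, while $1/\varrho$ is not.
Hence $\Psi\le0$ for large $\varrho$. By \eqref{psi}, $|w|^2$ is eventually
strictly increasing, which contradicts its integrability.
\end{proof}

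\begin{proof}[Proof of Proposition \ref{strong}]
Let $Y^\ep=U^\ep-(0,\bv)$ on $[0,T]$, and $Y^\ep=0$ for $t>T$. We claim that
\begin{equation}\label{claim}
\int_0^T|\langle Y^\ep(t),\phi\rangle|^2\dd t\to0
\qquad\text{for every }\phi\in L^2 .
\end{equation}

Fix $t<T$ and $K>0$. By \eqref{eq-U}, \eqref{bound} and the uniform
convergence $E^\ep(t+\ep\tau)\to\bar E(t)$, we have
$(\partial_\tau+\A_t)U^\ep(t+\ep\tau)\to0$ in $L^2$, uniformly for
$0\le\tau\le K$. Since $\bv$ is continuous in time and
$(0,\bv(t))\in\ker\A_t$, Duhamel's formula gives
\[
Y^\ep(t+\ep\tau)=e^{-\tau\A_t}Y^\ep(t)+o(1)\quad\text{in }L^2,
\qquad 0\le\tau\le K.
\]
Write $\bar E(t)^{-1}\phi=(0,\bz)+\psi$, where $\dv\bz=0$ and $\psi$ is
orthogonal to $\ker\A_t$ for $(\cdot,\cdot)_t$. By \eqref{defv},
\[
(Y^\ep(t),(0,\bz))_t
=\langle\PP\bmm^\ep(t)-\bar\bmm(t),\bz\rangle+o(1)\to0 .
\]
Therefore, with $\psi_\tau=e^{\tau\A_t}\psi$,
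\[
h_K^\ep(t):=\frac1K\int_0^K|\langle Y^\ep(t+\ep\tau),\phi\rangle|^2\dd\tau
=(B_KY^\ep(t),Y^\ep(t))_t+o(1),
\]
where $B_KX=K^{-1}\int_0^K(X,\psi_\tau)_t\,\psi_\tau\dd\tau$. Let $\nu$ be
the spectral measure of $\psi$, so that
$(\psi_\tau,\psi)_t=\int e^{i\lambda\tau}\dd\nu(\lambda)$. The operator norm
is at most the Hilbert--Schmidt norm, whence
\begin{align*}
\|B_K\|^2&\le\frac1{K^2}\int_0^K\!\!\int_0^K
 |(\psi_\tau,\psi_{\tau'})_t|^2\dd\tau\dd\tau'\\
&=\iint\Big|\frac1K\int_0^Ke^{i(\lambda-\lambda')\tau}\dd\tau\Big|^2
 \dd\nu(\lambda)\dd\nu(\lambda').
\end{align*}
By Lemma \ref{eigen} and the choice of $\psi$, the measure $\nu$ has no
atoms. So the last integral tends to $0$ as $K\to\infty$, by dominated
convergence. We have shown that
\[
\lim_{K\to\infty}\limsup_{\ep\to0}h_K^\ep(t)=0\qquad\text{for every }t<T.
\]
The functions $h_K^\ep$ are uniformly bounded, and the integral in
\eqref{claim} equals $\int_0^Th_K^\ep\dd t+O(K\ep)$. Letting $\ep\to0$ with
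Fatou's lemma, and then $K\to\infty$ with dominated convergence, we obtain
\eqref{claim}.

Together with \eqref{bound}, this gives the weak-$*$ convergence, and in
particular $\bv\in L^\infty(0,T;H^s)$. For $\chi\in C_c^\infty$, the map
$Y\mapsto\chi Y$ is compact from $H^s$ to $H^{s'}$. It is therefore a norm
limit of finite sums of maps $Y\mapsto\langle Y,\phi\rangle f$ with
$\phi\in L^2$ and $f\in H^{s'}$. So \eqref{claim} also gives the strong
convergence.
\end{proof}

It remains to record the standard properties of the limit system.

\begin{lem}\label{limit}
Let $s\ge3$, and let $\bar W=(\bar S,\bv,\bar\bH)\in L^\infty(0,T;H^s)$ solve
\eqref{lim} in the sense of distributions.

\textup{(a)} We have $\bar W\in C([0,T],H^s)$ and
$\nabla\pi\in C([0,T],H^{s-1})$, and $\pi$ can be chosen continuous. Moreover,
\[
\|\bar W(t)\|_s^2\le C(\|\bar W(0)\|_s)
+tC\big(\sup\nolimits_{[0,t]}\|\bar W\|_s\big).
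\]

\textup{(b)} Two such solutions satisfy
$\|(\bar W_1-\bar W_2)(t)\|\le C\|(\bar W_1-\bar W_2)(0)\|$, where $C$
depends only on $T$ and on their norms in $L^\infty(0,T;H^3)$.
\end{lem}

\begin{proof}
By the equations, $\bar S$, $\bar\bH$ and $\PP(\bar r\bv)$ are Lipschitz in
$t$ with values in $H^{s-1}$. Hence $\bv$ is Lipschitz with values in $L^2$,
and $\bG=\nabla(\pi+|\bar\bH|^2/2)\in L^\infty(0,T;L^2)$ satisfies
\[
\partial_t\bv+\bar r^{-1}\bG=\mathbf f
:=\bar r^{-1}\bar\bH\cdot\nabla\bar\bH-\bv\cdot\nabla\bv .
\]
Thus $\QQ(\bar r^{-1}\bG)=\QQ\mathbf f$, which gives
$\|\bG\|\le C\|\mathbf f\|$ and $\bG\in C([0,T],L^2)$. Since
$\dv\bv=\dv\bar\bH=0$, the function $\dv\mathbf f$ contains only first
derivatives of $\bar W$, and so it lies in $H^{s-1}$. From
\[
\cu\bG=0,\qquad \dv\bG=\bar r\dv\mathbf f+\nabla\log\bar r\cdot\bG
\]
we get $\|\bG\|_k\le C(\|\bar W\|_s)$ successively for $k=1,\dots,s$.

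Now regard $\bar r^{-1}\bG$ as a source term. Apply $\partial^\alpha$,
$|\alpha|\le s$, to the equations for $\bar S$, $\bv$ and $\bar\bH$, and
multiply the second by $\bar r$. The resulting system is symmetric, so (F1)
and (F2) give the assertions on $\bar W$. By interpolation
$\bG\in C([0,T],H^{s-1})$, and hence the same holds for $\nabla\pi$. The
normalization $\pi(t,0)=0$ makes $\pi$ continuous.

For (b), subtract the two systems \eqref{lim}, written with $\bG$, and apply
(F2). The term $\bG_1-\bG_2$ is orthogonal to $\bv_1-\bv_2$. The other source
terms are bounded pointwise by $C|\bar W_1-\bar W_2|$, because
$\nabla\bar W_2$ and $\partial_t\bv_2$ are bounded. Gronwall's lemma
concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
By \eqref{slow} and Proposition \ref{strong}, we can pass to the limit in
\eqref{eq-H}, in \eqref{eq-S} and in the curl of \eqref{eq-m}. In the last of
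these, $g\nabla q^\ep\to0$ in $L^2(0,T;L^2_{\rm loc})$ and $\kappa\to1$
uniformly. Hence $(\bar S,\bv,\bar\bH)$ solves \eqref{lim} with data
$(S_0,\bw_0,\bH_0)$. Lemma \ref{limit} gives the stated regularity and the
uniqueness. By uniqueness, the whole family converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orig}]
Since $\|\bH_0^\ep\cdot\nabla S_0^\ep\|_3\le CM_0^2$, Theorem \ref{main}
applies with $s=3$. By (F3), $W^\ep$ stays in $C([0,T],H^4)$. In view of
Lemma \ref{limit}(a), it remains to show that the limit $\bar W$ lies in
$L^\infty(0,T;H^4)$, after decreasing $T$ in terms of $M_0$.

By \eqref{w0}, $\dv\bw_0=0$ and
$r_0\cu\bw_0=\cu(r_0\bv_0)-\nabla r_0\times\bw_0$. This gives
$\|\bw_0\|_k\le C_0$ successively for $k\le4$. Approximate $\bar W(0)$ in
$H^4$ by data $\bar W^n(0)\in H^5$ with divergence-free vector fields and
compactly supported entropy. Theorem \ref{main}, with $s=4$ and $q_0^\ep=0$,
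yields local solutions $\bar W^n\in C_tH^4$ of \eqref{lim}.

By Lemma \ref{limit}(a), $\|\bar W^n(t)\|_4\le C_0$ as long as $\bar W^n$
exists and $t\le T_1$, where $T_1>0$ depends only on $M_0$. The functions
$\bar S^n$ and $\bar\bH^n\cdot\nabla\bar S^n$ are transported. So, for fixed
$n$, the first keeps compact support and the second stays bounded in $H^4$.
We can therefore reapply Theorem \ref{main} with a fixed time step until we
reach $T_1$. By Lemma \ref{limit}(b), $\bar W^n(t)\to\bar W(t)$ in $L^2$.
Hence $\|\bar W(t)\|_4\le C_0$ for $t\le\min(T,T_1)$.
\end{proof}

\section{Failure of the uniform $H^4$ bound}

In this section we prove Theorem \ref{counter}. Put $\underline r=r(0,0)$,
$h=\sqrt{\underline r}$ and $c=(a(0,0)\underline r)^{-1/2}$, and let $B$ be
the unit ball. Fix a nonzero function $\chi\in C_c^\infty$ with $\chi\ge0$,
supported in $\{|x|<\min(1,c)\}$. We first choose the sound wave.

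\begin{lem}\label{sound}
There is a real $q_0\in H^4$ such that $q^0(\tau)=\cos(c\tau\sqrt{-\Delta})q_0$
satisfies
\[
\sup_{K>0}\Big|\int_0^K\!\!\int e^{-i\tau}\chi\,\partial_2q^0
\dd x\dd\tau\Big|=\infty .
\]
\end{lem}

\begin{proof}
The integral is a bounded linear functional of $q_0\in H^4$. The square of
its norm is comparable to
\[
\int|b_K(c|\xi|)|^2\,\frac{\xi_2^2\,|\hat\chi(\xi)|^2}{(1+|\xi|^2)^4}\dd\xi,
\qquad b_K(\lambda)=\int_0^Ke^{-i\tau}\cos\lambda\tau\dd\tau .
\]
If $|\lambda-1|\le1/K$ and $K$ is large, then
\[
\operatorname{Re}b_K(\lambda)=\frac{\sin((\lambda-1)K)}{2(\lambda-1)}
+\frac{\sin((\lambda+1)K)}{2(\lambda+1)}\ge\frac K4 .
\]
Also $\operatorname{Re}\hat\chi(\xi)=\int\chi\cos(x\cdot\xi)\dd x>0$ on the
sphere $c|\xi|=1$. So the squared norm is at least a positive multiple of
$K$. The uniform boundedness principle gives a complex $q_0$ with the
required property, and we take its real or imaginary part.
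\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take $q_0$ from Lemma \ref{sound}, $\bu_0=0$, and a divergence-free field
$\bH_0\in C_c^\infty$ equal to $h\be_1$ on $B$. Let $0<\eta\le1$. Since
$r_0'(0)\ne0$, for small $\ep$ the inverse function theorem defines $S_0^\ep$
by
\begin{equation}\label{ripple}
\frac1{r_0(S_0^\ep)}=\frac1{\underline r}+\eta\,\ep^4\chi(x)\cos(x_1/\ep).
\end{equation}
This function is supported in $B$, and $\|S_0^\ep\|_4\le C\eta$,
$\|S_0^\ep\|_3\le C\ep$. By Theorem \ref{orig}, the solutions exist in $H^4$
on a fixed time interval. It suffices to prove that
$\sup_{t\le\sqrt\ep}\|W^\ep(t)\|_4\to\infty$ for each fixed $\eta$, since we
can then let $\eta=\eta(\ep)$ tend to $0$ slowly enough.

Suppose instead that $\sup_{t\le\sqrt\ep}\|W^\ep(t)\|_4\le N$ along a
sequence $\ep\to0$. Fix $K>0$ and use the fast time $\tau=t/\ep\in[0,K]$. The
constants in $O(\ep)$ may depend on $K$ and $N$. We drop the superscript
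$\ep$.

\emph{Step 1: the background.} Put $b=1/r_0(S)-1/\underline r$. Since
$\|\partial_\tau(S,\bH)\|_3=O(\ep)$,
\begin{equation}\label{small}
\|(S,b,\bH-\bH_0)\|_3=O(\ep),\qquad
\|r^{-1}-\underline r^{-1}-b\|_4=O(\ep).
\end{equation}
Hence $E(0,0)\partial_\tau U+LU=O(\ep)$ in $L^2$. So $U$ converges in
$C([0,K],L^2)$ to the solution $(q^0,\bu^0)$ of the homogeneous system with
data $(q_0,0)$, and $q^0$ is the function in Lemma \ref{sound}. By
interpolation, the convergence holds in $C([0,K],H^3)$. Thus $U$ and
$\nabla U$ converge uniformly.

\emph{Step 2: the highest derivatives.} Let
$\mathcal T=\partial_\tau+\ep\bu\cdot\nabla$, so that
\[
\mathcal Tb=0,\qquad
\mathcal T\bu=-r^{-1}\nabla q+\ep r^{-1}\bF,\qquad
\mathcal T\bH=\ep D_{\bH}\bu-\ep\bH\dv\bu .
\]
Set
\[
\sigma=\partial_1^4b,\qquad
\Omega=\partial_1^3(\partial_1u_2-\partial_2u_1),\qquad
J=\partial_1^3(\partial_1H_2-\partial_2H_1).
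\]
By (F1) and \eqref{small},
$\|[\partial_1^3,\partial_kq]\nabla b\|\le C\|q\|_4\|b\|_3=O(\ep)$. Using also
\eqref{lorentz}, we obtain, with errors measured in $L^2$,
\begin{equation}\label{top}
\begin{aligned}
\mathcal T\sigma&=O(\ep),\\
\mathcal T\Omega&=\ep r^{-1}D_{\bH}J-\sigma\,\partial_2q
   +(\partial_1q)\,\ep\partial_2(\ep^{-1}\partial_1^3b)+O(\ep),\\
\mathcal TJ&=\ep D_{\bH}\Omega
   -\ep(H_2\partial_1-H_1\partial_2)\partial_1^3\dv\bu+O(\ep).
\end{aligned}
\end{equation}

\emph{Step 3: the resonance.} Each of the functions $f=\sigma$, $\Omega$,
$J$, $\ep^{-1}\partial_1^3b$, $\partial_1^3\dv\bu$ is bounded in
$L^\infty(0,K;L^2)$. Along a subsequence, $e^{-ix_1/\ep}f$ has a weak-$*$
limit, which we call $f^\sharp$. If a bounded coefficient $\varkappa^\ep$
converges uniformly to $\varkappa$ and $\nabla\varkappa^\ep$ is uniformly
bounded, then an integration by parts shows that
\[
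e^{-ix_1/\ep}\varkappa^\ep\,\ep\partial_kf\to i\delta_{k1}\varkappa f^\sharp
\qquad\text{in the sense of distributions}.
\]
Multiply \eqref{top} by $e^{-ix_1/\ep}$ and test against functions in
$C_c^\infty([0,K)\times B)$. On $B$ we have $\bH\to h\be_1$ and $r\to h^2$.
With $\mathcal T^0=\partial_\tau+iu_1^0$, the limit equations on $B$ are
\[
\mathcal T^0\sigma^\sharp=0,\qquad
\mathcal T^0\Omega^\sharp=\frac ihJ^\sharp-\sigma^\sharp\partial_2q^0,\qquad
\mathcal T^0J^\sharp=ih\,\Omega^\sharp .
\]
By \eqref{ripple} and the Riemann--Lebesgue lemma, the initial values are
$\sigma^\sharp=\eta\chi/2$ and $\Omega^\sharp=J^\sharp=0$. The Alfv\'en
amplitude $z=\Omega^\sharp+J^\sharp/h$ satisfies
$\mathcal T^0z=iz-\sigma^\sharp\partial_2q^0$. With the real phase
$\Phi(\tau)=\int_0^\tau u_1^0\dd\tau'$, we find
$\sigma^\sharp=\frac\eta2\chi e^{-i\Phi}$ and
\[
z(K)=-\frac\eta2\,e^{iK-i\Phi(K)}\,\chi\int_0^Ke^{-i\tau}\partial_2q^0\dd\tau .
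\]
On the other hand, weak lower semicontinuity and the continuity of $z$ in
$\tau$ give $\|z(K)\|_{L^2(B)}\le CN$, with $C$ independent of $K$. Hence
\[
\Big|\int_0^K\!\!\int e^{-i\tau}\chi\,\partial_2q^0\dd x\dd\tau\Big|
\le\frac{CN}\eta\qquad\text{for every }K>0 .
\]
This contradicts Lemma \ref{sound}.
\end{proof}

\end{document}
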